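\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\shE}{\mathscr{E}}
\newcommand{\shF}{\mathscr{F}}
\newcommand{\shG}{\mathscr{G}}
\newcommand{\shI}{\mathscr{I}}
\newcommand{\shL}{\mathscr{L}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\lieh}{\mathfrak{h}}
\newcommand{\maxid}{\mathfrak{m}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\pdeg}{\operatorname{pdeg}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ra}{\rightarrow}

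\begin{document}

\title[Pluricanonical maps]{Pluricanonical maps for regular surfaces over imperfect fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the effective Iitaka problem for regular surfaces: a pluricanonical degree that works over all fields of characteristic $p$ exists if and only if $p\neq 2,3$. The counterexamples have Kodaira dimension one, and arise from restricted Heisenberg algebras. In all other characteristics the bound $14$ of Katsura and Ueno stays valid. For surfaces of general type, Bombieri's bound $5$ gives a birational map over every field, and embeds the canonical model if $p\geq 7$. No assumption is made on geometric normality or geometric reducedness.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

One of the lessons of the Enriques Classification is that pluricanonical maps stabilize at a degree independent of the surface. Let $X$ be a smooth projective surface over an algebraically closed field. If it is of general type, then $\omega_X^{\otimes m}$ embeds the canonical model for $m\geq 5$. This is \emph{Bombieri's Theorem} \cite{Bo}, extended to positive characteristic by Ekedahl \cite{Ek}. In Kodaira dimension one, $\omega_X^{\otimes m}$ defines the genus-one fibration for $m\geq 14$. This is due to Katsura and Ueno \cite{KU} for elliptic surfaces, and to Katsura and Saito (\cite{Ka}, \cite{KS}) for quasi-elliptic surfaces.

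The \emph{Effective Iitaka Conjecture} of Hacon and McKernan \cite{HM} asks for such a uniform degree in each dimension. A proof in characteristic zero was recently announced in \cite{OAI}. In characteristic $p>0$, inductive arguments lead to generic fibers. These live over imperfect fields and are \emph{regular} rather than smooth, so one has to pose the problem in that generality. We answer it for surfaces, where the outcome depends on the characteristic:

\begin{maintheorem}
(see Thm.\ \ref{dichotomy})
Let $p$ be zero or a prime. The following are equivalent:
\begin{enumerate}
\item There is some $m\geq 1$ such that $\omega_X^{\otimes m}$ defines the Iitaka fibration for every regular surface $X$ with $\kappa(X)\geq 0$, over every field of characteristic $p$.
\item We have $p\neq 2,3$.
\end{enumerate}
If these conditions hold, one may take $m=60$.
\end{maintheorem}

Earlier work on regular surfaces mostly concerns the case that $-K_X$ is nef, see for example \cite{Ma}, \cite{PW}, \cite{BT}, \cite{WZ}. Two recent papers are closest to ours. Chen, Wang and Zhang \cite{CWZ} proved $60K_X\sim 0$ whenever $K_X$ is numerically trivial, which is the case $\kappa(X)=0$ of the above. Tanaka \cite{Ta3} showed that regular del Pezzo surfaces are unbounded in characteristic two and three. In positive Kodaira dimension one has Tanaka's Abundance Theorem \cite{Ta2}, but it provides no bound on $m$.

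The negative part of Theorem A holds in a quantitative form, involving the \emph{$p$-degree} of the ground field, which is defined by $[F:F^p]=p^{\pdeg(F)}$.

\begin{maintheorem}
(see Thm.\ \ref{counterexample})
Let $F$ be a field of characteristic $p\in\{2,3\}$ with $\pdeg(F)\geq 2\nu+6$ for some $\nu\geq 1$. Then there is a minimal regular surface $X$ over $F$ with $\kappa(X)=1$ such that no $\omega_X^{\otimes m}$ with $m<p^\nu$ defines the Iitaka fibration.
\end{maintheorem}

So uniformity already fails over each single field of infinite $p$-degree in these characteristics. The surface $X$ is the quotient of $\PP^1\times\PP^1$, taken over some purely inseparable extension of $F$, by a derivation whose coefficients generate two copies of a restricted Heisenberg algebra. Quotients of this kind, with a bracket that has many independent $p$-powers, underlie Tanaka's del Pezzo surfaces \cite{Ta3}. Regular genus-one curves with arbitrarily large geometric multiplicity were found earlier by Schr\"oer \cite{Sc}. Our new ingredient is to let one copy of the Lie algebra move inside the sum of two. \emph{The dualizing sheaf only records the motion of the generators, whereas the base of the fibration also records the much faster motion of the $p$-powers of the center.}

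Apart from this phenomenon, the classical constants turn out to be very robust:

\begin{maintheorem}
(see Thm.\ \ref{birational} and \ref{embedding})
Let $X$ be a regular surface of general type over any field. Then $\omega_X^{\otimes m}$ defines a birational map for all $m\geq 5$. It embeds the canonical model for $m\geq 5$ if $p\geq 7$, for $m\geq 9$ if $p=3,5$, and for $m\geq 11$ if $p=2$.
\end{maintheorem}

\begin{maintheorem}
(see Thm.\ \ref{fourteen})
Let $X$ be a regular surface with $\kappa(X)=1$ in characteristic $p\geq 5$. Then $\omega_X^{\otimes m}$ defines the Iitaka fibration for all $m\geq 14$.
\end{maintheorem}

The bounds $5$ and $14$ are optimal already for smooth surfaces. We do not know whether $9$ and $11$ can be lowered to $5$, nor whether a bound in terms of $\pdeg(F)$ exists for $p=2,3$. Since the $p$-degree grows with $\nu$, Theorem B does not contradict the conjecture for varieties of fixed dimension over algebraically closed fields.

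\medskip
Here is the plan of the paper. Section \ref{Iitaka} fixes the terminology. In Section \ref{Descent} we show that adjoint linear systems on $X$ are controlled by those on a smooth surface over the algebraic closure, although the latter does not see the nilpotents of the base-change. This is applied to surfaces of general type in Section \ref{General}. In Section \ref{Canonical} we embed canonical models, using a genus bound for curves on non-reduced surfaces. Section \ref{Multiple} treats Kodaira dimension one, by comparing multiple fibers with the conductor. The counterexamples occupy Sections \ref{Heisenberg} and \ref{Quotients}, and Section \ref{Proof} assembles the pieces.

\section{Iitaka fields}
\label{Iitaka}

Let $F$ be a ground field of characteristic $p\geq 0$. By a \emph{surface} we mean an integral projective scheme of dimension two. Degrees, intersection numbers and the $h^i$ are computed over the ground field at hand. Our regular surfaces $X$ always satisfy $h^0(\O_X)=1$, which one achieves by enlarging $F$. Then $F$ is algebraically closed in the function field $F(X)$.

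For an invertible sheaf $\shL$, write $F(\shL)\subset F(X)$ for the subextension generated by the ratios of non-zero global sections.

\begin{definition}
Suppose $\kappa(X)\geq 0$. The \emph{Iitaka field} is the algebraic closure, inside $F(X)$, of the union of the $F(\omega_X^{\otimes n})$, $n\geq 1$. We say that $\omega_X^{\otimes m}$ \emph{defines the Iitaka fibration} if $h^0(\omega_X^{\otimes m})\neq 0$ and $F(\omega_X^{\otimes m})$ is the Iitaka field.
\end{definition}

Contracting exceptional curves of the first kind does not change the canonical ring, so one may assume that $X$ is minimal. Then $\omega_X$ is semiample (\cite{Ta2}, Theorem 1.1), and yields a morphism $f:X\ra B$ with $f_*(\O_X)=\O_B$. The Iitaka field is $F(B)$. The property in the definition is unaffected by passing to the separable closure of $F$.

\begin{theorem}
\label{dichotomy}
If $p\neq 2,3$ then $\omega_X^{\otimes 60}$ defines the Iitaka fibration for every regular surface $X$ with $\kappa(X)\geq 0$. If $p\in\{2,3\}$ and $\pdeg(F)=\infty$, no exponent has this property for all such surfaces over $F$.
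\end{theorem}

The proof is finished in Section \ref{Proof}. \emph{In Sections \ref{Descent}--\ref{Multiple} we assume that $F$ is separably closed of characteristic $p>0$}, and write $\Omega$ for its algebraic closure.

\section{Descent for adjoint sheaves}
\label{Descent}

For an integral projective scheme $S$, put $\bar S=S\otimes_F\Omega$, and let $S'$ be the normalization of the reduction of $\bar S$. We rely on the following result of Tanaka \cite{Ta1}, Patakfalvi and Waldron \cite{PW}, and Ji and Waldron \cite{JW}, compare \cite{CWZ}, Section 2: if $S$ is normal, there is an effective Weil divisor $C'$ with
\begin{equation}
\label{base change formula}
K_S|S'\sim K_{S'}+(p-1)C'.
\end{equation}
Moreover, if $h^0(\O_S)=1$ and $C'=0$, then $\bar S$ is normal.

Now let $S$ be a Gorenstein surface, and $Y\ra S'$ the minimal resolution of singularities. Write $\pi:Y\ra S$ for the projection, and $H=\pi^*(K_S)$.

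\begin{lemma}
\label{conductor}
In this situation the following holds:
\begin{enumerate}
\item A $\QQ$-divisor $\Delta$ on $Y$ is effective if its image on $S'$ is effective and $\Delta+K_Y$ has degree zero on all exceptional curves for $Y\ra S'$.
\item We have $H\sim K_Y+C$ for some effective divisor $C$. If $S$ is normal, one may choose $C$ with image $(p-1)C'$.
\item If $S$ is regular, the exceptional curves for $Y\ra S'$ are rational.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $K_Y$ is nef over $S'$, the first assertion is the Negativity Lemma. The conductor formula for the normalization of $S$, together with \eqref{base change formula}, shows that the class $H-K_Y$ contains a divisor with effective image on $S'$. So the second assertion follows from the first.

An exceptional curve induces a divisorial valuation on $F(S)$ centered at a closed point. If $S$ is regular, this valuation is reached by finitely many blowing-ups of closed points. Its residue field is thus a rational function field over a finite extension of $F$. Since $F(S)\subset\Omega(Y)$ is purely inseparable, the curve is rational.
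\end{proof}

Sections on $Y$ usually do not lift to $\bar S$. For adjoint sheaves, the trace map is a sufficient substitute:

\begin{proposition}
\label{descent}
Let $\shL$ be an invertible sheaf on $S$ with $h^0(\omega_Y\otimes\pi^*\shL)\neq 0$. Then $h^0(\omega_S\otimes\shL)\neq 0$. Moreover, if $F(\omega_S\otimes\shL)\subset L\subset F(S)$ is an intermediate field with $L\Omega\subset\Omega(\omega_Y\otimes\pi^*\shL)$, then $L=F(\omega_S\otimes\shL)$.
\end{proposition}

\begin{proof}
Set $K=F(S)$ and $V=H^0(Y,\omega_Y\otimes\pi^*\shL)$. The local ring $R=K\otimes_F\Omega$ at the generic point of $\bar S$ is Artinian and Gorenstein, with residue field $R/\maxid=\Omega(Y)$. Generically, the trace map for $Y\ra\bar S$ identifies $\omega_Y$ with the socle of $\omega_{\bar S}$. It thus gives an inclusion
$$
V\subset H^0(S,\omega_S\otimes\shL)\otimes_F\Omega,
$$
and the first assertion follows.

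Put $E=F(\omega_S\otimes\shL)$ and consider the local ring $R_0=E\otimes_F\Omega$, with residue field $R_0/\maxid_0=E\Omega$. Dividing by a fixed non-zero section of $\omega_S\otimes\shL$, we regard $V$ as a subspace of $R_0$ that lies in the socle of $R$. Fix a non-zero $v\in V$. Its annihilator is $\maxid$ in $R$, and $\maxid_0$ in $R_0$. Since $R=K\otimes_ER_0$ is faithfully flat over $R_0$, we get $\maxid=\maxid_0R$. In other words,
$$
K\otimes_EE\Omega=\Omega(Y).
$$
Furthermore $V\subset Rv\cap R_0=R_0v$, so the ratios of elements from $V$ belong to $E\Omega$. Our assumption now gives $L\Omega=E\Omega$. By the displayed equation $L\otimes_EE\Omega=L\Omega$, and therefore $L=E$.
\end{proof}

\section{Surfaces of general type}
\label{General}

If $X$ is regular of general type, the associated smooth surface $Y$ may well be rational. All that remains is the relation in Lemma \ref{conductor}, and this turns out to be enough. We use Reider's method \cite{Re} after Frobenius pullback, an idea of Shepherd-Barron \cite{SB}.

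\begin{proposition}
\label{reider}
Let $Y$ be a smooth surface over $\Omega$, and $H$ a nef and big divisor with $H\sim K_Y+C$ for some effective $C$. Then $K_Y+\lambda H$ defines a birational map for all integers $\lambda\geq 4$.
\end{proposition}

\begin{proof}
Let $U\subset Y$ be the complement of $C$ and of the finitely many integral curves orthogonal to $H$. Call a subscheme $Z\subset U$ of length $z\in\{1,2\}$ \emph{bad} if it fails to impose independent conditions on $K_Y+\lambda H$, and is minimal with this property. We claim that the existence of a bad $Z$ forces $H^2=1$, and yields an integral curve $\Gamma\equiv H$ that is singular at each point of $Z$.

The Serre construction gives a locally free extension $0\ra\O_Y\ra\shE\ra\shI_Z(\lambda H)\ra 0$, with $c_1^2-4c_2=\lambda^2H^2-4z>0$. By \cite{SB}, Theorem 1, its pullback $\shE_q$ under the $q$-th power map is Bogomolov unstable for some $p$-power $q$. So there is an exact sequence
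$$
0\ra\O_Y(A)\ra\shE_q\ra\shI_W(A')\ra 0
$$
with $W$ finite and $A-A'$ in the positive cone. Here $A+A'\sim q\lambda H$ and $A\cdot A'\leq q^2z$. The divisor $A$ is big, so $\O_Y(A)$ does not factor over $\O_Y\subset\shE_q$. Consequently we may take $A'$ effective, with ideal contained in the Frobenius power $\shI_Z^{[q]}$.

Set $\delta=(H\cdot A')/q$. From $(A-A')\cdot H>0$ and the Hodge Index Theorem we get
$$
0\leq\delta<\lambda H^2/2\quad\text{and}\quad\lambda\delta-\delta^2/H^2\leq z.
$$
The quadratic expression is increasing on this interval, and its value at $3z/10$ is at least $12z/10-9z^2/100>z$. Hence $\delta<3z/10$.

Regard $Z$ as a set of $z$ points, the second one possibly infinitely near. For a curve, let $\mu_1,\mu_2$ be its multiplicities at these points, with $\mu_2=0$ if $z=1$, and put $\mu=\mu_1+\mu_2$. Our condition on the ideal gives $\mu(A')\geq qz$. So some component $\Gamma\subset A'$ has $\mu>10d/3$, where $d=H\cdot\Gamma$. It meets $U$, whence $d\geq 1$ and $K_Y\cdot\Gamma\leq d$. Using $\mu\geq 3d+1$ and the Adjunction Formula, we obtain
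$$
\frac{9d^2-1}{2}\leq\frac{\mu(\mu-2)}{2}\leq\sum\mu_i(\mu_i-1)\leq\Gamma^2+K_Y\cdot\Gamma+2\leq \frac{d^2}{H^2}+d+2.
$$
This forces $d=H^2=1$, with equality throughout. Thus $\mu_1=\mu_2=2$ and $\Gamma^2=1$, and the Hodge Index Theorem gives $\Gamma\equiv H$. This proves the claim.

Suppose now that the map is not birational. Then each closed point $y$ of some dense open set $U_0\subset U$ lies on a bad subscheme, and is therefore a singular point of an integral curve $\Gamma_y\equiv H$. Fix $y$, and choose a smooth point $y'\in\Gamma_y\cap U_0$. Then $\Gamma_{y'}\neq\Gamma_y$, and $1=H^2=\Gamma_y\cdot\Gamma_{y'}\geq 2$, contradiction.
\end{proof}

\begin{theorem}
\label{birational}
If $X$ is a regular surface of general type, then $\omega_X^{\otimes m}$ defines a birational map for all $m\geq 5$.
\end{theorem}

\begin{proof}
We may assume that $X$ is minimal, so $H=\pi^*(K_X)$ is nef and big. By Lemma \ref{conductor} and the preceding proposition, $K_Y+(m-1)H$ defines a birational map. Now apply Proposition \ref{descent} with $\shL=\omega_X^{\otimes m-1}$ and $L=F(X)$.
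\end{proof}

\section{Canonical models}
\label{Canonical}

Let $X$ be a minimal regular surface of general type, and $h:X\ra S$ the contraction to the canonical model. Then $S$ is normal and Gorenstein, $\omega_S$ is ample with $h^*(\omega_S)=\omega_X$, and $R^1h_*(\O_X)=0$, see \cite{Li}, Section 27. We abbreviate $\omega=\omega_S$ and $K^2=K_X^2$, and use the notation of Section \ref{Descent} for $S$.

We follow the strategy of Catanese, Franciosi, Hulek and Reid \cite{CFHR}, who embed a surface by embedding its pluricanonical curves. This requires a vanishing result, a supply of curves, and a bound on the genus of their subcurves. We shall use twice that \emph{$K_Y+3H$ is pseudo-effective for every nef and big divisor $H$ on a smooth surface $Y$}. Indeed, extremal rays have length at most three, so contracting $(-1)$-curves orthogonal to $H$ makes this divisor nef.

\begin{proposition}
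\label{vanishing}
We have $h^1(\omega^{\otimes -a})=h^1(\omega^{\otimes a+1})=0$ provided $(p-1)a\geq 5$.
\end{proposition}

\begin{proof}
We argue as in \cite{Ek}. The two numbers agree by Serre Duality, and vanish for large $a$. If the assertion fails, we may thus assume that Frobenius has a non-zero kernel on $H^1(S,\omega^{\otimes -a})$. The resulting torsor $T\ra S$ of degree $p$ is an integral Gorenstein surface, and $\omega_T$ is the pullback of $\omega^{\otimes -b}$ with $b=(p-1)a-1\geq 4$ (\cite{Ma}, Proposition 1.1.2). Lemma \ref{conductor}, applied to $T$, gives a smooth surface $Y_T$ with $-K_{Y_T}\sim bH_T+C_T$, where $H_T$ is nef and big and $C_T$ is effective. Then $K_{Y_T}+3H_T$ is not pseudo-effective, contradiction.
\end{proof}

Write $W_n$ for the image of $H^0(S,\omega^{\otimes n})\otimes\Omega\ra H^0(Y,\O_Y(nH))$. Its dimension can be much smaller than the plurigenus.

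\begin{proposition}
\label{sections}
We have $\dim W_5\geq 3$. If $p\geq 7$ then also $\dim W_3\geq 3$.
\end{proposition}

\begin{proof}
The ratios from $W_n$ generate $F(\omega^{\otimes n})\Omega$, so the first assertion follows from Theorem \ref{birational}. Suppose $p\geq 7$ and $\dim W_3\leq 2$. Let $u$ be the length of $F(S)\otimes\Omega$, such that $K^2=uH^2$. Proposition \ref{vanishing} and Riemann--Roch give
$$
h^0(\omega^{\otimes 2})=\chi(\O_S)+K^2\quad\text{and}\quad h^0(\omega^{\otimes 3})=h^0(\omega^{\otimes 2})+2uH^2\geq 2.
$$
So $E=F(\omega^{\otimes 3})$ is transcendental over $F$. It follows that $W_3$ has a basis given by two sections $s_0,s_1$ on $S$, and that $E\Omega=\Omega(t)$ with $t=s_1/s_0$. For each section $s$ of $\omega^{\otimes 3}$, the ratio $s/s_0$ lies in $\Omega+\Omega t$. On the regular curve with function field $E$, it thus has at most the poles of $t$. Consequently
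$$
h^0(\omega^{\otimes 3})\leq 1+[E:F(t)]=1+\operatorname{length}(E\otimes\Omega)\leq 1+u.
$$
This leaves only $u=H^2=1$ and $h^0(\omega^{\otimes 2})=0$. Then $\chi(\O_S)=-1$ and $h^1(\O_S)=2$.

In this case $(p-1)C'\cdot H=(H-K_Y)\cdot H\leq 4$. Since $p\geq 7$ we get $C'=0$, so $\bar S$ is normal and $\chi(\O_Y)\leq -1$. The exceptional curves for $Y\ra\bar S$ are rational: those lying over a point of $X$ by the proof of Lemma \ref{conductor}, the others because $R^1h_*(\O_X)=0$. So the Albanese map of $Y$ factors over $\bar S$, and $b_1(Y)\leq 4$. If $\kappa(Y)\geq 0$, Noether's Formula on the minimal model gives $12\chi(\O_Y)\geq 2-2b_1\geq -6$, contradiction. Hence $Y$ is birationally ruled, with $\chi(\O_Y)=1-b_1/2\geq -1$. Then $\bar S$ has only rational double points, so $K_Y=H$ is big, again a contradiction.
\end{proof}

Classically, the genus of subcurves is controlled by numerical connectedness. This is not available here, because subcurves of the non-reduced scheme $\bar S$ have no self-intersection numbers. We regard their ideals as sheaves of higher rank on $X$ instead, and count sections on Frobenius pullbacks, in the manner of the usual proofs for Bogomolov-type inequalities.

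\begin{proposition}
\label{genus bound}
Let $D\subset\bar S$ be an effective Cartier divisor belonging to $\omega^{\otimes n}$, $n\geq 1$. Let $D_0\subset D$ be a subcurve, and $d=\deg(\omega|D_0)$. Then
$$
-2\chi(\O_{D_0})\leq (n+1)d.
$$
The inequality is strict if $d/(nK^2)$ does not belong to $\ZZ[1/p]$.
\end{proposition}

\begin{proof}
Both curves are defined over a finite extension of $F$, whose degree $N$ is a $p$-power. Pushing their ideals forward to $S$, we get inclusions $(\omega^{\otimes -n})^{\oplus N}\subset\shG\subset\O_S^{\oplus N}$, with $\chi(\shG)=N\chi(\O_S)-N\chi(\O_{D_0})$. Let $\shG'$ be the image of $h^*(\shG)\ra\O_X^{\oplus N}$, and $\shE$ its dual. This is locally free, with
\begin{equation}
\label{sandwich}
\O_X^{\oplus N}\subset\shE\subset(\omega_X^{\otimes n})^{\oplus N}\quad\text{and}\quad c_1(\shE)\cdot K_X=Nd.
\end{equation}
From $R^1h_*(\O_X)=0$ we get $R^1h_*(\shG')=0$. The inclusions $\shG\subset h_*(\shG')$ and $\shG'\subset\shE^\vee$ have finite colength, so $\chi(\shG)\leq\chi(\shE^\vee)$. By Riemann--Roch, this means
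$$
-2N\chi(\O_{D_0})\leq 2\ch_2(\shE)+Nd.
$$
It remains to show $2\ch_2(\shE)\leq nNd$, with strict inequality in the stated case.

Let $\shE_q$ be the pullback under the $q$-th power map. Then $\chi(\shE_q)=q^2\ch_2(\shE)+O(q)$, and \eqref{sandwich} gives $h^2(\shE_q)\leq Nh^2(\O_X)$. By Bertini there is a regular connected curve $T\in|lK_X|$, for some $l\geq 1$, on which the maps in \eqref{sandwich} stay injective. The Harder--Narasimhan slopes $\sigma_1,\ldots,\sigma_N$ of $\shE_q|T$, repeated according to rank, then lie between $0$ and $qnlK^2$. Writing $\sigma_i=x_i\cdot qnlK^2$, we have
$$
0\leq x_i\leq 1\quad\text{and}\quad\sum x_i=\vartheta,\quad\text{where }\vartheta=Nd/(nK^2).
$$
Fix a closed point on $T$, of degree $c$. Twisting down by this point shows that a semistable sheaf of rank $r$ and slope $\sigma$ has $h^0\leq r\max(0,\sigma+c)$. Therefore
\begin{align*}
h^0(\shE_q)&\leq\sum_{j\geq 0}h^0(\shE_q(-jT)|T)\leq\sum_{i,j}\max(0,\sigma_i+c-jT^2)\\
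&=\sum_i\frac{\sigma_i^2}{2T^2}+O(q)=\frac{q^2n^2K^2}{2}\sum_ix_i^2+O(q).
\end{align*}
Under the above constraints, the maximum of $\sum x_i^2$ is $M=\lfloor\vartheta\rfloor+(\vartheta-\lfloor\vartheta\rfloor)^2$. Letting $q$ grow, we find $2\ch_2(\shE)\leq n^2K^2M\leq n^2K^2\vartheta=nNd$. The second inequality is strict unless $\vartheta$ is an integer.
\end{proof}

\begin{theorem}
\label{embedding}
The sheaf $\omega_S^{\otimes m}$ is very ample for $m\geq 5$ if $p\geq 7$, for $m\geq 9$ if $p=3,5$, and for $m\geq 11$ if $p=2$.
\end{theorem}

\begin{proof}
Put $n=3$ for $p\geq 7$, and $n=5$ otherwise. Let $Z\subset\bar S$ be a subscheme of length two. By Proposition \ref{sections}, some section of $\omega^{\otimes n}$ over $\bar S$ vanishes on $Z$ and has non-zero image in $W_n$. As $\bar S$ is irreducible and Cohen--Macaulay, it defines an effective Cartier divisor $D\supset Z$. By Proposition \ref{vanishing} with $a=m-n-1$, all sections of $\omega^{\otimes m}|D$ extend to $\bar S$. So it suffices to see that this restriction is very ample.

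According to the Curve Embedding Theorem (\cite{CFHR}, Theorem 1.1), an invertible sheaf on a projective Cohen--Macaulay curve is very ample if it has degree at least $3-2\chi(\O_{D_0})$ on each subcurve $D_0$. We thus need $md\geq 3-2\chi(\O_{D_0})$, in the notation of Proposition \ref{genus bound}. That result gives the inequality whenever $ad\geq 3$. In the remaining cases $p\geq 7$, $n=3$ and $d\leq 2$. Then $d/(3K^2)\notin\ZZ[1/p]$, so strictness and parity yield $-2\chi(\O_{D_0})\leq 4d-2$. Since $md\geq 4d+1$, we are done.
\end{proof}

\section{Multiple fibers and conductors}
\label{Multiple}

In this section $p\geq 5$, and $X$ is a minimal regular surface with $\kappa(X)=1$. The generic fiber of the Iitaka fibration $f:X\ra B$ is a regular genus-one curve, and is therefore smooth (\cite{PW}; see also \cite{Sc}). So $X\times_BB'$ is integral, with normalization $X'$. The minimal resolution $Y$ of $X'$ is an elliptic surface over $B'$, and we write $\sigma:Y\ra Y_0$ for its relatively minimal model.

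Identify the closed points of $B$ and $B'$. For such a point $b$, write the fibers of $X$ and $Y_0$ as $a_bP_b$ and $n_b\Phi_b$, where $a_b,n_b\geq 1$ are their multiplicities. Let $e_b$ be the ramification index of $B'\ra B$, which is a $p$-power. Then
$$
\pi^*(P_b)=g_b\,\sigma^*(\Phi_b),\qquad g_b=e_bn_b/a_b\in\ZZ.
$$
By Zariski's Lemma, $K_X$ is linearly equivalent to an integral combination of the $P_b$. Hence $H\sim\sigma^*(H_0)$ for an integral combination $H_0$ of the $\Phi_b$. Each choice of $C$ in Lemma \ref{conductor} gives, by pushing forward,
$$
H_0\sim K_{Y_0}+\sum r_b\Phi_b,\qquad r_b\geq 0.
$$
Assign the degree $1/n_b$ to $\Phi_b$, and let $\delta>0$ and $\delta_0$ be the degrees of $H_0$ and $K_{Y_0}$. The Canonical Bundle Formula (\cite{BM}, Theorem 2) reads
$$
\delta_0=2\gamma-2+\chi+w+\sum\alpha_b/n_b,\qquad 0\leq\alpha_b<n_b.
$$
Here $\gamma$ is the genus of $B'$, and $\chi=\chi(\O_Y)\geq 0$. The integer $w$ is the length of the torsion in the first direct image of $\O_{Y_0}$, which is supported by the wild fibers. For the other, tame fibers, $\alpha_b=n_b-1$ and $\O_{\Phi_b}(\Phi_b)$ has order $n_b$. In particular
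\begin{equation}
\label{lower bound}
\delta_0\geq 2\gamma-2+\sum(1-1/n_b).
\end{equation}
The difficulty is that $Y$ could be ruled, with large $n_b$ and small $r_b$, making $\delta$ tiny. The next two lemmas serve to exclude this. In them we fix $b$ and drop it from the notation.

\begin{lemma}
\label{large conductor}
If $a>1$ and $e>1$ then $\delta\geq\delta_0+5/3$.
\end{lemma}

\begin{proof}
Let $s$ be an equation for $P$ at a point $x\in X$, let $\tau\in\O_{B',b}$ be a uniformizer, and set $R=\O_{X,x}\otimes_{\O_{B,b}}\O_{B',b}$. In this ring, $s^a$ and $\tau^e$ differ by a unit. With $i=\lfloor a/2\rfloor$ and $j=\lceil e/2\rceil$, the fraction $\tau^j/s^i$ is therefore integral over $R$. So each $\eta$ in the conductor ideal satisfies $\tau^j\eta\in s^iR$. Since $R/s^iR$ is free over $\O_{B',b}/(\tau^e)$, we get $\eta\in(\tau^{e-j},s^i)$. Thus the conductor divisor on $X'$ contains the fiber over $b$ with coefficient at least $\min(e-j,ei/a)$. This is at least $5/3$, because $e\geq 5$ and $i/a\geq 1/3$.

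By Relative Duality, $K_X|X'-K_{X'}$ is linearly equivalent to the conductor divisor plus the pullback of $K_B|B'-K_{B'}$. The latter class is effective by \eqref{base change formula}. Lemma \ref{conductor} now shows that we may choose $C$ so that it stays effective after subtracting $5/3$ times the fiber.
\end{proof}

\begin{lemma}
\label{congruence}
Suppose that $n\Phi$ is tame, and that $a=1$ or $e=1$. Then $(r-1)/n+1/a$ is an integer.
\end{lemma}

\begin{proof}
We first check $\omega_P\simeq\O_P$, by Mumford's argument \cite{Mu}. Since $\chi(\O_P)=0$, the sheaf $\omega_P$ has a non-zero section. Write $P=P_1+P_2$, where $P_1$ is the largest subdivisor on which it vanishes. We get an injection $\O_{P_2}\ra\omega_P(-P_1)|P_2$ whose cokernel is finite, of dimension $-P_1\cdot P_2=P_1^2$. Zariski's Lemma forces $P_1=0$, so the section generates $\omega_P$.

Pulling back, we see that $H+g\sigma^*(\Phi)$ is trivial on $\sigma^*(\Phi)$. Since $\sigma_*\O_{\sigma^*(\Phi)}=\O_\Phi$, the divisor $H_0+g\Phi$ is trivial on $\Phi$. The same holds for $K_{Y_0}+\Phi$, hence for $(r-1+g)\Phi$. Thus $n$ divides $r-1+g$. Finally, $g/n=e/a$ is congruent to $1/a$ modulo $\ZZ$, by assumption.
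\end{proof}

\begin{proposition}
\label{gap}
If $\delta_0\leq 0$ then $\delta\geq 1/6$.
\end{proposition}

\begin{proof}
If $Y_0$ has no multiple fiber, $\delta$ is a positive integer. Otherwise \eqref{lower bound} gives $\gamma=0$ and $\delta_0\geq -3/2$. In light of Lemma \ref{large conductor}, we may assume that $a_b=1$ or $e_b=1$ for each $b$. Note that $\chi+w\leq 2$.

Suppose $w=0$. Then $\delta=-2+\chi+\sum c_b$, with $c_b=1+(r_b-1)/n_b$. For $r_b=0$ this is $1-1/n_b$. For $r_b\geq 1$, Lemma \ref{congruence} shows that $c_b$ is the sum of $1-1/a_b$ and a positive integer. The latter case occurs at least once, because $\delta>\delta_0$. So $\delta=k+\sum(1-1/l_i)$ with integers $k\geq -1$ and $l_i\geq 2$. The smallest positive number of this form is $-1+1/2+2/3=1/6$.

Suppose $w=2$. Then $\chi=0$ and $\omega_{Y_0}$ is trivial. Since $p\geq 5$, the surface $Y_0$ is abelian \cite{BM}. So it has no multiple fiber, contradiction.

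Suppose finally $w=1$, such that $h^1(\O_{Y_0})=1$. Let $n\Phi$ be the wild fiber, and $v$ the order of $\O_\Phi(\Phi)$. By \cite{BM}, Proposition 4 and its corollary, $n/v$ is a non-trivial $p$-power, and $\alpha$ equals $n-1$ or $n-v-1$. Thus $\alpha/n\geq 3/5$. It follows that $\chi=0$, that there is no further multiple fiber, and that $\delta_0<0$. So $Y_0$ is a $\PP^1$-bundle over an elliptic curve. By the classification of Togashi and Uehara (\cite{TU}, Theorem 1.1), a wild fiber on such a surface in odd characteristic has $n=p$ and $\alpha=p-2$, and $\Phi$ is an elliptic curve. In particular $\delta_0=-2/p$.

Now choose $C$ with image $(p-1)C'$. By Lemma \ref{conductor}, the strict transform of $\Phi$ is not contracted on $X'$, so its coefficient is divisible by $p-1$. The non-zero divisor $\sum r_b\Phi_b$ therefore has degree at least $(p-1)/p$, and $\delta\geq(p-3)/p\geq 2/5$.
\end{proof}

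\begin{theorem}
\label{fourteen}
In the above situation, $\omega_X^{\otimes m}$ defines the Iitaka fibration for all $m\geq 14$.
\end{theorem}

\begin{proof}
By Proposition \ref{descent} with $L=F(B)$, it suffices to show that the ratios of sections for $K_{Y_0}+(m-1)H_0$ generate $\Omega(B')$. This divisor is linearly equivalent to the sum of $mK_{Y_0}$ and an effective divisor. So for $\delta_0>0$ we may invoke \cite{KU}, Theorem 5.2, which is our assertion for smooth elliptic surfaces of Kodaira dimension one over $\Omega$.

Suppose $\delta_0\leq 0$. The direct image of our invertible sheaf on $B'$ has degree at least
$$
\delta_0+(m-1)\delta-\sum(1-1/n_b)\geq 2\gamma-2+13/6>2\gamma,
$$
by \eqref{lower bound} and Proposition \ref{gap}. It is thus very ample.
\end{proof}

\section{Restricted Heisenberg algebras}
\label{Heisenberg}

From now on $p\in\{2,3\}$, and $F$ is no longer assumed to be separably closed. Fix some $q=p^\nu$ with $\nu\geq 1$, and put $\ell=2/(p-1)$. On the vector space $M=\FF_p[s,y]/(s^{q+1},y^p)$ we consider the multiplication $Z=s$, together with the operators $A_0,\ldots,A_\ell$ given by
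$$
\begin{array}{llll}
p=3:& A_0=\partial/\partial y,& A_1=sy;\\
p=2:& A_0=\partial/\partial y,& A_1=s,& A_2=s^2y.
\end{array}
$$
All of them commute with $Z$, and $A_0^p=A_\ell^p=0$. For $p=3$ we have $[A_0,A_1]=Z$, whereas for $p=2$ we have $A_1=Z$ and $[A_0,A_2]=Z^2$. So the $A_i$ generate a restricted Lie algebra $\lieg$ with basis
\begin{equation}
\label{basis}
A_0,\ A_\ell,\ Z,\ Z^p,\ \ldots,\ Z^q.
\end{equation}
For an indeterminate $x$ we have
\begin{equation}
\label{nilpotent}
\Big(\sum_{i=0}^\ell x^iA_i\Big)^p=0.
\end{equation}
Indeed, for $p=2$ the left-hand side is $x^2(A_1^2+[A_0,A_2])$. For $p=3$ it is a sum of double brackets, by Jacobson's Formula, and these vanish.

Set $\lieh=\lieg\oplus\lieg$, which has dimension $r=2\nu+6$. For $A\in\lieg$ we write $A',A''\in\lieh$ for its two copies.

\begin{proposition}
\label{torsor}
If $\pdeg(F)\geq r$, there is a finite field extension $F\subset E$ of height one, and a homomorphism of restricted Lie algebras $\lieh\ra\Der_F(E)$ inducing a bijection $E\otimes\lieh\ra\Der_F(E)$.
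\end{proposition}

\begin{proof}
Let $N$ be the group scheme of height one over $\FF_p$ with Lie algebra $\lieh$. It suffices to find an $N$-torsor over $F$ that is the spectrum of a field. With $\deg(y)=-1$ and $\deg(s)=p-1$, each $A_i$ raises degrees by one. So $N$ embeds into a group $G$ of unitriangular matrices. By Rosenlicht's Theorem (\cite{Ro}, Theorem 5; see also \cite{Br}), homogeneous varieties under split unipotent groups are affine spaces. In particular, $G/N$ has global coordinates $u_1,\ldots,u_k$.

Over some dense open set $U\subset G/N$, the torsor $G\ra G/N$ is given by adjoining $p$-th roots of functions $c_1,\ldots,c_r$ with linearly independent differentials. After renumbering and shrinking, the matrix $(\partial c_i/\partial u_j)_{1\leq i,j\leq r}$ is invertible on $U$. Choose $p$-independent $v_1,\ldots,v_r\in F$, and put $v_j=0$ for $j>r$. The field $F^p$ is infinite, so there is a point $u\in U(F)$ with $u_j\in v_j+F^p$ for all $j$. By the chain rule, the values $c_i(u)\in F$ are $p$-independent. Hence the fiber over $u$ is the spectrum of a field.
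\end{proof}

\section{Quotients of quadric surfaces}
\label{Quotients}

Keep the notation of the previous section, and fix $F\subset E$ as in Proposition \ref{torsor}. Let $Q=\PP^1_E\times_E\PP^1_E$, with affine coordinates $x$ and $t$. We let $\lieh$ act on $\O_Q$ through the coefficients, such that $x$ and $t$ are annihilated, and consider the derivation
$$
\theta=\sum_{i=0}^\ell x^iD_i,\qquad\text{where}\quad D_i=A_i'+t^{\ell+1}A_i''.
$$
The two copies of $\lieg$ commute, so \eqref{nilpotent} gives $\theta^p=0$. The $A'_i,A''_i$ are linearly independent, and the monomials $x^i$ and $x^it^{\ell+1}$ generate the sheaf $\O_Q(\ell,\ell+1)$. Thus $\theta$ defines a subbundle
$$
\shF=\O_Q(-\ell,-\ell-1)\subset\lieh\otimes\O_Q.
$$
Let $\rho:Q\ra X$ be the quotient, such that $\O_X$ is the sheaf of functions annihilated by $\theta$. The scheme $X$ is finite over $\PP^1_F\times\PP^1_F$, and thus a surface over $F$.

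\begin{proposition}
\label{quotient}
The surface $X$ is regular, with $h^0(\O_X)=1$ and $\rho^*(\omega_X)=\O_Q(0,p-1)$. In particular, it is minimal of Kodaira dimension one. Its Iitaka field is the common kernel $L\subset E(t)$ of $D_0,\ldots,D_\ell$.
\end{proposition}

\begin{proof}
On each of the four standard charts, $\shF$ is generated by a monomial multiple $\theta_0$ of $\theta$. This derivation has no zeros and satisfies $\theta_0^p=0$, so it defines a free action of $\alpha_p$. Hence $\rho$ is faithfully flat of degree $p$, and $X$ inherits regularity from $Q$. An element of $H^0(X,\O_X)\subset E$ is annihilated by all $A_i'$ and $A_i''$, hence by $\lieh$, and thus lies in $F$.

The sheaf $\omega_{Q/X}=\underline{\operatorname{Hom}}_{\O_X}(\O_Q,\O_X)$ is locally generated by $\theta_0^{p-1}$. Multiplying $\theta_0$ by a monomial multiplies this generator by the $(p-1)$-th power of the monomial. So $\omega_{Q/X}=\shF^{\otimes p-1}$, and
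$$
\rho^*(\omega_X)=\O_Q(-2,-2)\otimes\O_Q(2,p+1)=\O_Q(0,p-1).
$$
It follows that $\omega_X$ is nef of Iitaka dimension one, and that all ratios of pluricanonical sections lie in $E(t)$. The Iitaka field is therefore $E(t)\cap F(X)$, the kernel of $\theta$ on $E(t)$. Comparing coefficients of the $x^i$ gives the last assertion.
\end{proof}

\begin{theorem}
\label{counterexample}
The fields $F(\omega_X^{\otimes m})$ with $1\leq m<q$ are contained in a common proper subfield of the Iitaka field. In particular, none of these $\omega_X^{\otimes m}$ defines the Iitaka fibration, and the canonical ring is not generated in degrees less than $q$.
\end{theorem}

\begin{proof}
Put $W=Z^q\in\lieg$. We show that the derivation $W'$ annihilates the fields in question, but does not annihilate $L$.

Consider $D=Z'+t^{p+1}Z''$. This equals $[D_0,D_1]$ for $p=3$, and $D_1$ for $p=2$. The $D_i$ and $D$ satisfy the same relations as the $A_i$ and $Z$. So the $E(t)$-vector space
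$$
\mathfrak{l}=\langle D_0,D_\ell,D,D^p,\ldots,D^q\rangle\subset E(t)\otimes\lieh=\Der_{F(t)}E(t)
$$
is stable under brackets and $p$-th powers, and its field of constants is $L$. By the Jacobson Correspondence, $\mathfrak{l}=\Der_LE(t)$. The listed generators have the form $A'+t^kA''$, where $A$ runs through the basis \eqref{basis} and $k$ depends on $A$. Hence $\mathfrak{l}$ projects isomorphically to the second summand of $E(t)\otimes\lieh$. The non-zero vector $W'$ lies in the first summand, so $W'\notin\mathfrak{l}$. In other words, $W'(L)\neq 0$.

Now let $\varphi$ be a ratio of sections of $\omega_X^{\otimes m}$, with $m<q$. By Proposition \ref{quotient} we have $\varphi=g_1/g_0$ for some polynomials $g_i\in E[t]$ of degree at most $(p-1)m$. Since $\varphi\in L$, it is annihilated by $D^q=W'+t^{(p+1)q}W''$. Clearing denominators, we get
$$
g_0W'(g_1)-g_1W'(g_0)=-t^{(p+1)q}\big(g_0W''(g_1)-g_1W''(g_0)\big).
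$$
The polynomial on the left has degree at most $2(p-1)m\leq(p+1)m<(p+1)q$, and is divisible by $t^{(p+1)q}$. It must vanish, and thus $W'(\varphi)=0$.
\end{proof}

Taking for $F$ the function field of an affine space and spreading out, we also obtain a statement over any algebraically closed field of characteristic two or three. For each $\nu\geq 1$ there is a projective morphism of relative dimension two between smooth varieties, over a base of dimension $2\nu+6$, whose relative Iitaka fibration is not defined in any degree $m<p^\nu$.

\section{Proof for the main result}
\label{Proof}

\emph{Proof for Theorem \ref{dichotomy}.} Suppose first $p\neq 2,3$. As explained in Section \ref{Iitaka}, we may assume that $X$ is minimal and $F$ is separably closed. For $p=0$ the assertion follows from the Enriques Classification, together with \cite{Bo} and \cite{KU}. Let $p\geq 5$. If $\kappa(X)=0$, then $\omega_X$ is numerically trivial, and $\omega_X^{\otimes 60}\simeq\O_X$ by \cite{CWZ}, Corollary 1.2. The cases $\kappa(X)=1$ and $\kappa(X)=2$ are covered by Theorems \ref{fourteen} and \ref{birational}.

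Suppose now $p\in\{2,3\}$ and $\pdeg(F)=\infty$. Given $m\geq 1$, choose $\nu$ with $p^\nu>m$. Proposition \ref{torsor} applies, and Theorem \ref{counterexample} yields a regular surface over $F$ of Kodaira dimension one for which $\omega_X^{\otimes m}$ does not define the Iitaka fibration. \qed

\begin{thebibliography}{99}

\bibitem{BT} F.\ Bernasconi, H.\ Tanaka: Geometry and arithmetic of geometrically integral regular del Pezzo surfaces. arXiv:2408.11378.

\bibitem{Bo} E.\ Bombieri: Canonical models of surfaces of general type. Publ.\ Math.\ IH\'ES 42 (1973), 171--219.

\bibitem{BM} E.\ Bombieri, D.\ Mumford: Enriques' classification of surfaces in char.\ $p$, II. In: Complex analysis and algebraic geometry, 23--42. Iwanami Shoten, Tokyo, 1977.

\bibitem{Br} M.\ Brion: Homogeneous varieties under split solvable algebraic groups. Indag.\ Math.\ 32 (2021).

\bibitem{CFHR} F.\ Catanese, M.\ Franciosi, K.\ Hulek, M.\ Reid: Embeddings of curves and surfaces. Nagoya Math.\ J.\ 154 (1999), 185--220.

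\bibitem{CWZ} J.\ Chen, C.\ Wang, L.\ Zhang: Effective nonvanishing of $K$-trivial regular surfaces over imperfect fields. arXiv:2610.09542.

\bibitem{Ek} T.\ Ekedahl: Canonical models of surfaces of general type in positive characteristic. Publ.\ Math.\ IH\'ES 67 (1988), 97--144.

\bibitem{HM} C.\ Hacon, J.\ McKernan: Boundedness of pluricanonical maps of varieties of general type. Invent.\ Math.\ 166 (2006), 1--25.

\bibitem{JW} L.\ Ji, J.\ Waldron: Structure of geometrically non-reduced varieties. Trans.\ Amer.\ Math.\ Soc.\ 374 (2021).

\bibitem{Ka} T.\ Katsura: On the multicanonical systems of quasi-elliptic surfaces in characteristic 3. arXiv:1704.03551.

\bibitem{KS} T.\ Katsura, N.\ Saito: On the multicanonical systems of quasi-elliptic surfaces. arXiv:2006.11959.

\bibitem{KU} T.\ Katsura, K.\ Ueno: On elliptic surfaces in characteristic $p$. Math.\ Ann.\ 272 (1985), 291--330.

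\bibitem{Li} J.\ Lipman: Rational singularities, with applications to algebraic surfaces and unique factorization. Publ.\ Math.\ IH\'ES 36 (1969), 195--279.

\bibitem{Ma} Z.\ Maddock: Regular del Pezzo surfaces with irregularity. J.\ Algebraic Geom.\ 25 (2016), 401--429.

\bibitem{Mu} D.\ Mumford: Enriques' classification of surfaces in char $p$, I. In: Global analysis, 325--339. Univ.\ Tokyo Press, 1969.

\bibitem{OAI} OpenAI: Uniform pluricanonical Iitaka fibrations. Preprint, October 2026, github.com/openai/math.

\bibitem{PW} Z.\ Patakfalvi, J.\ Waldron: Singularities of general fibers and the LMMP. Amer.\ J.\ Math.\ 144 (2022), 505--540.

\bibitem{Re} I.\ Reider: Vector bundles of rank 2 and linear systems on algebraic surfaces. Ann.\ of Math.\ 127 (1988), 309--316.

\bibitem{Ro} M.\ Rosenlicht: Questions of rationality for solvable algebraic groups over nonperfect fields. Ann.\ Mat.\ Pura Appl.\ 61 (1963), 97--120.

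\bibitem{Sc} S.\ Schr\"oer: The structure of regular genus-one curves over imperfect fields. arXiv:2211.04073.

\bibitem{SB} N.\ Shepherd-Barron: Unstable vector bundles and linear systems on surfaces in characteristic $p$. Invent.\ Math.\ 106 (1991), 243--262.

\bibitem{Ta1} H.\ Tanaka: Behavior of canonical divisors under purely inseparable base changes. J.\ Reine Angew.\ Math.\ 744 (2018), 237--264.

\bibitem{Ta2} H.\ Tanaka: Abundance theorem for surfaces over imperfect fields. Math.\ Z.\ 295 (2020), 595--622.

\bibitem{Ta3} H.\ Tanaka: Unboundedness of regular del Pezzo surfaces over imperfect fields. arXiv:2611.24087.

\bibitem{TU} T.\ Togashi, H.\ Uehara: Elliptic ruled surfaces over arbitrary characteristic fields. arXiv:2212.00304.

\bibitem{WZ} C.\ Wang, L.\ Zhang: Geometric singularities of regular surfaces with nef anti-canonical divisors over imperfect fields. arXiv:2604.05293.

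\end{thebibliography}

\end{document}
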